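\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\lcap}{\operatorname{log.cap}}

\begin{document}

\title[Radial averaging of hedgehogs]{Radial averaging of hedgehogs and a dual
Brunn--Minkowski inequality for conformal capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact set $E$ in the unit disk, let $L(E)$ be the hyperbolic length
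of a geodesic segment with the same conformal capacity. Given compact sets
$E_1,\dots,E_m$, we average the hyperbolic lengths of their sections on
each radius, with weights $\alpha_j$, and form the starlike set $K$ having
these averages as its radii. We prove that $L(K)\le\sum\alpha_jL(E_j)$ and
find all cases of equality. Neither $L$ nor the arithmetic mean can be
improved. The theorem frees the hedgehog inequalities of Betsakos, Solynin
and Vuorinen from their restrictions on angles and lengths, and it allows
length to be transferred between spikes. In particular, among sets of given
total length on $n$ evenly spaced radii, the regular star has the least
capacity. A limiting case says that logarithmic capacity is subadditive
under radial addition.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\begin{itemize}
\item $\D_r=\{z:|z|<r\}$, $\D=\D_1$, $\T=\partial\D$, $tE=\{tz:z\in E\}$.
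\item $I(\theta)=\{re^{i\theta}:0\le r<1\}$ - a radius of $\D$.
\item $\ell$ - length in the hyperbolic metric $2|dz|/(1-|z|^2)$.
\item $R_E(\theta)=\ell(E\cap I(\theta))$ - length of a radial section of $E$.
\item $\capa(E)$, $u_E$ - conformal capacity and potential function of $E$.
\item $\lcap(E)$ - logarithmic capacity; $E$ is polar if $\lcap(E)=0$.
\item $g(z,w)=\log|(1-z\bar w)/(z-w)|$ - Green function of $\D$.
\item $P_a(\zeta)=(1-a^2)/|\zeta-a|^2$, $0\le a<1$, $\zeta\in\T$ - Poisson kernel.
\item $\langle f\rangle$ - mean value of $f$ over $\T$.
\item $\mathcal K$, $\mathcal K'$ - complete elliptic integrals of the first kind.
\end{itemize}

\section{Introduction}

We study lower bounds, in terms of the radial sections of a compact set
$E\subset\D$, for its conformal capacity
$$
\capa(E)=\inf\Big\{\int_\D|\nabla u|^2\,dm:\ u\text{ Lipschitz},\
u=0\text{ on }\T,\ u\ge1\text{ on }E\Big\}.
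$$
Betsakos, Solynin and Vuorinen \cite[Section 3]{BSV} considered sets lying
on finitely many radii. They showed that the capacity does not increase
when each section is replaced by a segment of equal hyperbolic length
issuing from $0$, provided that the least angle $\alpha$ between the radii
is at least $\pi/2$, or that every section has length at least
$2\log\cot(\alpha/2)$. They also showed that equalizing the lengths lowers
the capacity in two cases where a conformal map is explicit: the cross, and
evenly spaced spikes with two alternating lengths \cite[Theorem 4.1]{BSV}.
These results lead to the following question, in which the individual
lengths are no longer prescribed.

\begin{problem}\label{prob}
A compact set lies on $n$ evenly spaced radii and has total hyperbolic
length $n\tau$. Is its capacity at least that of the regular star with $n$
spikes of length $\tau$?
\end{problem}

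We answer this by a general inequality, which needs two definitions.

\begin{definition}
The \emph{equivalent length} $L(E)\ge0$ of a compact set $E\subset\D$ is
the hyperbolic length of a geodesic segment of capacity $\capa(E)$. Thus
$\capa(E)=4\mathcal K(\kappa)/\mathcal K'(\kappa)$ with
$\kappa=\tanh(L(E)/2)$, and $L(E)$ is a continuous, strictly increasing
function of $\capa(E)$.
\end{definition}

\begin{definition}
Let $E_1,\dots,E_m\subset\D$ be compact, and let $\alpha_j>0$,
$\sum\alpha_j=1$. The \emph{hyperbolic radial average} of these sets is
$$
K=\{re^{i\theta}:0\le r\le\tanh(R(\theta)/2)\},\qquad
R=\sum_{j=1}^m\alpha_jR_{E_j}.
$$
It is starlike about $0$ and $R_K=R$. It is compact because $R$ is bounded
and upper semicontinuous.
\end{definition}

Our main result, Theorem~\ref{main}, is the inequality
\begin{equation}\label{BM}
L(K)\le\sum_{j=1}^m\alpha_jL(E_j)
\end{equation}
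for arbitrary compact sets, together with its cases of equality. It
contains the results of \cite{BSV} quoted above and solves
Problem~\ref{prob}. The case $m=1$ is the symmetrization inequality
proposed at the end of \cite[Section 5]{BSV}. For $m\ge2$ the inequality is
nontrivial even for starlike sets, which symmetrization leaves unchanged:
it says that $L$ is a convex functional of the hyperbolic radial function.

Radial averaging goes back to Szeg\H o \cite{Sz} and Marcus \cite{M1,M2};
see also \cite{AD,BaM,Kl}. The transformations of Szeg\H o and Marcus use
the measure $dr/r$, so for starlike sets they take the geometric mean of
the Euclidean radii. Since $\log\tanh(R/2)$ is concave, the resulting set
is contained in $K$. Hence \eqref{BM} is the stronger estimate for starlike
sets of equal capacity, such as rotated copies of one set. The Euclidean
limit of \eqref{BM}, Corollary~\ref{euclid}, is a radial counterpart of the
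Brunn--Minkowski inequality for logarithmic capacity, which is due to
Pommerenke for continua and to Akman \cite{Ak} for compact sets.

Section~2 computes the rate at which $L$ grows when a spike is lengthened.
Section~3 contains the two estimates of this rate on which everything
rests. In Section~4 we combine them by dilating one set until it touches
another, a device known from Lavrentiev's work on free boundaries. The
passage to convexity there is modelled on Choquet's principle that
homogeneous, strongly subadditive functionals are convex. The main theorem
and its consequences are proved in Section~5. Section~6 concerns higher
dimensions, where we have no proof.

\section{Preliminary results on the variation of capacity}

The capacity is monotone, subadditive, M\"obius invariant and continuous
along decreasing sequences of compact sets; see \cite[Section 2]{BSV}. For
the cases of equality we need one more standard fact.

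\begin{proposition}\label{polar}
Let $F,E,K\subset\D$ be compact, with $K$ starlike and $F\subset E\cap K$.
If $\capa(F)=\capa(E)$, then $E\setminus K$ is polar.
\end{proposition}

\begin{proof}
By uniqueness of the extremal function, $u_F=u_E$ outside a polar set.
Hence $u_F=1$ on $E$ outside a polar set. But $u_F<1$ on the connected set
$\D\setminus K$ by the maximum principle.
\end{proof}

From now on, a \emph{hedgehog} is a nonempty finite union of nondegenerate
closed segments lying on radii of $\D$. A \emph{star} is a hedgehog that is
starlike about $0$. A point $x$ is a \emph{free end} of a hedgehog $E$ if,
near $x$, the set $E$ is a single segment ending at $x$. A \emph{tip} is a
point $x\ne0$ of $E$ that is farthest from $0$ on its radius. Tips are free
ends.

For a hedgehog $E$, put $M(E)=2\pi/\capa(E)$ and $h_E=M(E)(1-u_E)$. The
function $h_E$ is continuous on $\cD$, harmonic off $E$, zero on $E$, and
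has flux $2\pi$ through $\T$. Moreover,
$$
h_E=M(E)-\int g(\cdot,w)\,d\mu_E(w)
$$
for a probability measure $\mu_E$ on $E$. If $x$ is a free end, let $x_s$
be the point at hyperbolic distance $s$ beyond $x$ on the prolongation of
the segment, and put
$$
q_E(x)=\lim_{s\downarrow0}h_E(x_s)^2/s .
$$
By \eqref{local} below, the limit exists, and it is positive by Hopf's
lemma. Let $q(l)$ be its value at an end of a geodesic segment of length
$l$, and define
$$
\Lambda_E(x)=q_E(x)/q(L(E)).
$$
Hadamard's variational formula takes the following form.

\begin{lemma}\label{var}
Let $E^s$ be obtained from a hedgehog $E$ by moving a free end $x$ through
the signed hyperbolic distance $s$, where $s>0$ lengthens the segment. Then
$\frac{d}{ds}L(E^s)|_{s=0}=\Lambda_E(x)$.
\end{lemma}

\begin{proof}
Choose a M\"obius coordinate $w\in\D_2$ in which $x=0$ and $E$ is locally
the negative axis. The end of $E^s$ is $w_s=2\tanh(s/2)$. The functions
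$h_{E^s}(w_s+\omega^2)$, $\operatorname{Re}\omega>0$, extend by odd
reflection to uniformly bounded harmonic functions in a fixed disk. Thus,
uniformly for small $s$,
\begin{equation}\label{local}
h_{E^s}(w)=\big(\sqrt{q_s}+O(|w-w_s|^{1/2})\big)
\operatorname{Re}\sqrt{w-w_s},
\end{equation}
and the expansion may be differentiated. By \eqref{local} and the maximum
principle, $u_{E^s}\to u_E$ uniformly as $s\to0$. Hence
$q_s\to q_0=q_E(x)$. For small $s<t$, the symmetry of $g$ gives
\begin{align*}
M(E^s)-M(E^t)=\int h_{E^s}\,d\mu_{E^t}
&=\frac{q_0+o(1)}{2\pi}\int_{w_s}^{w_t}\sqrt{\frac{w-w_s}{w_t-w}}\,dw\\
&=\big(q_0/4+o(1)\big)(t-s).
\end{align*}
In particular, the value of $M$ for a segment of length $l$ has derivative
$-q(l)/4$. The chain rule completes the proof.
\end{proof}

Let $A$ be a star with a tip $x$, and let $J=[0,\kappa]$ have hyperbolic
length $L(A)$. The rings $\D\setminus J$ and $\D\setminus A$ have equal
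moduli. So there is a conformal map $\varphi:\D\setminus J\to\D\setminus A$
with $\varphi(\T)=\T$ and $\varphi(0)=x$, which we call the \emph{slit map}
of $(A,x)$. In square root coordinates at $0$ and $x$ it extends
conformally by reflection. Therefore
$|\varphi'(0)|=\lim_{\zeta\to0}|\varphi(\zeta)-x|/|\zeta|$ is finite and
positive, and $\varphi((-1,0))$ is tangent at $x$ to the prolongation of
the spike. For any hedgehog $E$ with tip $x$, \eqref{local} now gives
\begin{equation}\label{asym}
h_E(\varphi(-r))^2\sim 2r\,q_E(x)\frac{|\varphi'(0)|}{1-|x|^2}
\qquad(r\downarrow0).
\end{equation}
Take $E=A$. Since $h_A\circ\varphi=h_J$ and $h_J(-r)^2\sim2r\,q(L(A))$, we
find that
\begin{equation}\label{conf}
\Lambda_A(x)=\frac{1-|x|^2}{|\varphi'(0)|}.
\end{equation}

We use Baernstein's theorem on the $*$-function \cite[Theorem A]{Ba},
applied to $-v$, in the following form.

\begin{proposition}\label{baern}
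Let $v(s,y)$ be $2\pi$-periodic in $s$, continuous for $0\le y\le M$ and
harmonic for $0<y<M$. Then
$$
V(\tau,y)=\min\Big\{\int_Fv(s,y)\,ds:\ F\subset[-\pi,\pi],\ |F|=2\tau\Big\}
$$
is continuous on $[0,\pi]\times[0,M]$ and superharmonic in the interior.
\end{proposition}

Our last tool is elementary.

\begin{lemma}\label{box}
Let $f$ be continuous on a closed box $Q\subset\mathbb R^n$, and let
$Z\subset Q$ contain a vertex $c$. Suppose that for each
$b\in Q\setminus Z$ there is an index $k$ with $b_k\ne c_k$ such that $f$
has a nonpositive one-sided derivative at $b$ as $b_k$ moves toward $c_k$.
Then $f\ge\inf_Zf$ on $Q$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the function $f(b)+\varepsilon\sum|b_k-c_k|$ can
attain its minimum only on $Z$. Let $\varepsilon\to0$.
\end{proof}

\section{Comparison of hedgehogs at their tips}

For connected $E$, our first estimate is a boundary distortion inequality
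of the kind studied by Solynin, Pommerenke and Vasil'ev, and Dubinin and
Prilepkina; see \cite{PV,DP}. We need it for disconnected $E$ as well.

\begin{lemma}\label{incl}
Let a hedgehog $E$ be contained in a star $A$, and let $x$ be a tip of
both. Then $\Lambda_E(x)\ge\Lambda_A(x)$.
\end{lemma}

\begin{proof}
Let $\varphi:\D\setminus J\to\D\setminus A$ be the slit map of $(A,x)$, and
let $J'=[0,\kappa']\subset J$ have length $L(E)$. By \eqref{asym} and
\eqref{conf}, it suffices to prove that
\begin{equation}\label{goal}
h_E(\varphi(-r))\ge h_{J'}(-r),\qquad0<r<1.
\end{equation}

(a) Put $M=M(A)$. Let $\chi$ map the cylinder
$(\mathbb R/2\pi\mathbb Z)\times(0,M)$ conformally onto $\D\setminus J$, so
that $y=M$ corresponds to $\T$ and $s=0$ corresponds to $(-1,0)$. Set
$$
v=h_E\circ\varphi\circ\chi,\qquad v_0=h_{J'}\circ\chi .
$$
Both functions are nonnegative, harmonic, and continuous up to the
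boundary. Both equal $M(E)$ for $y=M$ and have flux $2\pi$. Hence
\begin{equation}\label{means}
\int_{-\pi}^\pi v(s,y)\,ds=\int_{-\pi}^\pi v_0(s,y)\,ds=2\pi(M(E)-M+y).
\end{equation}
Let $V$ be as in Proposition~\ref{baern}, and let
$V_0(\tau,y)=\int_{-\tau}^\tau v_0(s,y)\,ds$, which is harmonic. The
segment $J'$ corresponds to an arc $|s|\le s_0$ of the circle $y=0$, and
$v_0$ vanishes there. On the rest of this circle $\partial_yv_0=0$, because
$h_{J'}$ is symmetric about the real axis. By \eqref{means},
\begin{equation}\label{V0}
V_0(\tau,0)=0\quad(\tau\le s_0),\qquad
\partial_yV_0(\tau,0)=2\pi\quad(s_0<\tau<\pi).
\end{equation}

(b) We claim that, for each $\tau\in(0,\pi)$,
\begin{equation}\label{V}
V(\tau,y)\le V(\tau,0)+2\pi y+o(y)\qquad(y\downarrow0).
\end{equation}
Near any point $z_0$ of a hedgehog, its complement consists of sectors of
opening at most $2\pi$. In particular, $|\nabla h_E|=O(|z-z_0|^{-1/2})$.
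Near a boundary point $w_0$ corresponding to a sector of $\D\setminus A$ of
opening $\delta\pi$, the function $\varphi\circ\chi-z_0$ is
$(w-w_0)^\delta$ times a nonvanishing analytic function of $w=s+iy$. So
$\nabla v$ is continuous up to $y=0$ except at finitely many points $w_0$,
where it is $O(|w-w_0|^{\delta/2-1})$. By dominated convergence,
$(v(s,y)-v(s,0))/y$ tends to $\partial_yv(s,0)$ in $L^1$.

Let $F$ be a minimizing set for $V(\tau,0)$ and let $G$ be its complement.
For some $c\ge0$,
$$
\{v(\cdot,0)>c\}\subset G\subset\{v(\cdot,0)\ge c\}.
$$
The integral of $\partial_yv(s,0)$ over the first set is the total flux of
$h_E$ out of the two sides of $A\cap\{h_E>c\}$. It is zero, since $h_E$ is
harmonic across this set. If $c=0$, then $\partial_yv\ge0$ on the remainder
of $G$, since $v\ge0$. If $c>0$, the remainder is countable. Indeed, on
each component of $I(\theta)\setminus E$ the function $h_E$ is real
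analytic, and it is not constant because it takes values in $(0,M(E))$ and
tends to $0$ or $M(E)$ at the outer end. In both cases
$\int_G\partial_yv(s,0)\,ds\ge0$. By \eqref{means},
$$
V(\tau,y)-V(\tau,0)\le\int_F\big(v(s,y)-v(s,0)\big)\,ds
=2\pi y-\int_G\big(v(s,y)-v(s,0)\big)\,ds,
$$
and \eqref{V} follows.

(c) For $\varepsilon>0$, the superharmonic function
$V-V_0+\varepsilon(M-y)$ attains its minimum on the boundary of the
rectangle. By \eqref{V0} and \eqref{V}, it cannot do so at $(\tau,0)$ with
$s_0<\tau<\pi$. On the rest of the boundary $V\ge V_0$. Letting
$\varepsilon\to0$, we get
$\int_{-\tau}^\tau v\,ds\ge V\ge\int_{-\tau}^\tau v_0\,ds$ everywhere.
Divide by $2\tau$ and let $\tau\to0$. This gives $v(0,y)\ge v_0(0,y)$,
which is \eqref{goal}.
\end{proof}

Our second estimate shows that $\Lambda$ does not decrease when a star is
dilated.

\begin{lemma}\label{dil}
Let $A$ be a star with tip $x$ and slit map $\varphi$. Put $\rho=|x|$,
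$P=P_\rho$, and $p=|\varphi'|$ on $\T$. Then
\begin{equation}\label{Gamma}
\Gamma(A,x):=\frac{d}{dt}\log\Lambda_{tA}(tx)\Big|_{t=1}
=\Big\langle\frac1p\Big\rangle-\Big\langle\frac1P\Big\rangle
\ge\Big\langle\frac{(p-P)^2}{pP^2}\Big\rangle\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
(a) For $t$ near $1$, let $\varphi_t$ be the slit map of $(tA,tx)$ and put
$N_t(z)=-\log|\varphi_t^{-1}(tz)|$. This function is harmonic in
$\D_{1/t}\setminus A$ and vanishes on $|z|=1/t$. Its normal derivative
vanishes on the sides of $A$, finitely many points excepted. Near $x$,
$$
N_t(z)=-\log|z-x|+c_t+o(1),\qquad c_t=\log(|\varphi_t'(0)|/t).
$$
For $s<t$, the difference $N_s-N_t$ is bounded. Transplant it to an annulus
and reflect in the inner circle. The maximum principle then gives
$0\le N_s-N_t\le\max_{|z|=1/t}N_s=O(t-s)$. Reflection in the outer circles
shows that $\nabla N_t$ depends continuously on $t$ near $\T$. By Green's
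formula,
$$
c_s-c_t=\frac1{2\pi}\int_{|z|=1/t}N_s\,|\nabla N_t|\,|dz|.
$$
Hence the derivative of $c_t$ at $t=1$ is
$-\langle|\nabla N_1|^2\rangle=-\langle1/p\rangle$. By \eqref{conf},
$\log\Lambda_{tA}(tx)=\log(1-t^2\rho^2)-\log t-c_t$. Since
$\langle1/P\rangle=(1+\rho^2)/(1-\rho^2)$, the identity in \eqref{Gamma}
follows.

(b) Since $A$ consists of radial segments, $\log|\varphi|$ has zero normal
derivative on both sides of $J$, finitely many points excepted. Therefore
the symmetric function
$$
U(\zeta)=-\tfrac12\log|\varphi(\zeta)\varphi(\bar\zeta)|
$$
extends to a positive harmonic function in $\D$ minus a finite subset of
$J$. It vanishes on $\T$, and $U(0)=-\log\rho$ is finite. By B\^ocher's
theorem, $U=\sum\beta_jg(\cdot,a_j)$ with $\beta_j>0$ and $0<a_j<1$. Taking
normal derivatives on $\T$, using $\langle p\rangle=1$, and evaluating at
$0$, we obtain
\begin{equation}\label{rep}
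\frac{p(\zeta)+p(\bar\zeta)}2=\sum\beta_jP_{a_j}(\zeta),\qquad
\sum\beta_j=1,\qquad\sum\beta_j\log a_j=\log\rho .
\end{equation}

(c) Let $T(a)=\langle P_a/P^2\rangle$. As $1/P^2$ is a trigonometric
polynomial of degree two, Poisson's formula gives
$$
(1-\rho^2)^2\,T(a)=(1+\rho^2)^2+2\rho^2-4\rho(1+\rho^2)a+2\rho^2a^2 .
$$
Consequently, for $0<a<1$,
$$
T(a)-T(\rho)=\frac{4\rho^2}{(1-\rho^2)^2}
\Big(-\frac{a-\rho}\rho+\frac{(a-\rho)^2}2\Big)
\le\frac{4\rho^2}{(1-\rho^2)^2}\log\frac\rho a .
$$
The inequality follows from Taylor's formula, because $(-\log a)''\ge1$ on
$(0,1)$. Since $P(\bar\zeta)=P(\zeta)$, \eqref{rep} now yields
$\langle p/P^2\rangle=\sum\beta_jT(a_j)\le T(\rho)=\langle1/P\rangle$. It
remains to take mean values in the identity
\[
\frac1p-\frac1P=\frac{(p-P)^2}{pP^2}+\frac1P-\frac p{P^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{gap}
Let $A_0$ be a star not contained in a diameter, and let $\sigma<1$. There
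is $\gamma>0$ such that $\Gamma(A,x)\ge\gamma$ for every star $A$ with
$A_0\subset A\subset\cD_\sigma$ and every tip $x$ of $A$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma(A_i,x_i)\to0$, and let $\varphi_i$ be the slit maps,
defined on $\D\setminus[0,\kappa_i]$. We may assume that $|x_i|\to\rho<1$
and $\kappa_i\to\kappa\in(0,1)$. Extended by reflection in $\T$, the
$\varphi_i$ are univalent and omit $A_0$. So a subsequence converges
locally uniformly off $[0,\kappa]\cup[1/\kappa,\infty]$. The limit
$\varphi$ maps $\T$ onto $\T$; hence it is univalent and omits $A_0$. By
\eqref{Gamma}, $|\varphi'|=P_\rho$ on $\T$. Thus $\varphi$ agrees on $\T$,
and so everywhere, with an automorphism of $\D$. It follows that $A_0$ lies
on the geodesic segment $\varphi([0,\kappa])$. As $0\in A_0$, this segment
is part of a diameter, a contradiction.
\end{proof}

In the next corollary, $tA$ need not be contained in $\D$.

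\begin{corollary}\label{touch}
Let $A$ be a star with tip $x$, let $t\ge1$, and let $E\subset tA$ be a
hedgehog with tip $tx$. Then $\Lambda_E(tx)\ge\Lambda_A(x)$.

Suppose in addition that $E\subset\cD_\sigma$ with $\sigma<1$, that
$t\ge t_0>1$, and that $A$ contains a star $A_0$ not lying on a diameter.
Then $\Lambda_E(tx)\ge(1+\eta)\Lambda_A(x)$, where
$\eta=\eta(A_0,\sigma,t_0)>0$.
\end{corollary}

\begin{proof}
Take $\sigma<1$ with $E\subset\cD_\sigma$ and put
$B=A\cap\cD_{\sigma/t}$. Then $B$ is a star with tip $x$, and
$E\subset tB\subset\cD_\sigma$. By Lemmas \ref{incl}, \ref{dil} and
\ref{incl}, in this order,
$$
\Lambda_E(tx)\ge\Lambda_{tB}(tx)\ge\Lambda_B(x)\ge\Lambda_A(x).
$$
Under the additional assumptions, $sB\supset A_0\cap\cD_{\sigma/t_0}$ for
$t/t_0\le s\le t$. Lemma~\ref{gap} then improves the middle inequality by a
factor $t_0^\gamma$.
\end{proof}

\section{An extremal property of stars with arbitrary angles}

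We now show that every star minimizes the capacity when a suitable weighted
sum of the lengths of the sections is prescribed.

\begin{theorem}\label{support}
Let $A$ be a star with tips $x_k\in I_k=I(\theta_k)$, $k=1,\dots,n$. Put
$c_k=R_A(\theta_k)$ and $\Lambda_k=\Lambda_A(x_k)>0$. Then every compact
set $E\subset\D$ satisfies
\begin{equation}\label{sup1}
D_A(E):=L(E)-L(A)-\sum_{k=1}^n\Lambda_k\big(R_E(\theta_k)-c_k\big)\ge0 .
\end{equation}
If $A$ contains a star $A_0$ not lying on a diameter, $E\subset\D_\sigma$
with $\sigma<1$, and $t_0>1$, then
\begin{equation}\label{sup2}
D_A(E)\ge\eta(A_0,\sigma,t_0)\sum_{k=1}^n\Lambda_k\,
\ell\big((E\cap I_k)\setminus t_0A\big).
\end{equation}
\end{theorem}

\begin{proof}
For $b\in[0,\infty)^n$, let $A(b)$ be the starlike set with a spike of
length $b_k$ on each $I_k$; thus $A=A(c)$. In (a)--(c) we assume that $E$
is empty or is a hedgehog in $\bigcup I_k$, and we put
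$l_k=R_E(\theta_k)$. For $b\in Q=\prod[0,l_k]$, let $E(b)$ be obtained by
keeping on each $I_k$ the innermost part of $E$ of length $b_k$, with
isolated points discarded. If $b_k>0$, a small decrease of $b_k$ retracts
the tip of $E(b)$ on $I_k$. The functions $L(A(b))$ and $L(E(b))$ are
continuous, because capacity is subadditive and short segments have small
capacity.

(a) \emph{We have $L(E)\ge L(A(l))$.} Let $f(b)=L(E(b))-L(A(b))$ on $Q$.
For $b\ne0$, take the least $t$ with $E(b)\subset tA(b)$. Then $t\ge1$, and
for some $k$ with $b_k>0$ the tip $x$ of $A(b)$ on $I_k$ is such that $tx$
is a tip of $E(b)$. By Lemma~\ref{var} and Corollary~\ref{touch}, the
derivative of $f$ as $b_k$ decreases is
$\Lambda_{A(b)}(x)-\Lambda_{E(b)}(tx)\le0$. Lemma~\ref{box} with $Z=\{0\}$
gives $f(l)\ge f(0)=0$.

(b) \emph{We have $D_A(A(l))\ge0$ for every $l\in[0,\infty)^n$.} By
continuity we may assume that all $l_k>0$. Consider $f(b)=D_A(A(b))$ on the
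box with opposite vertices $c$ and $l$. If $x_k(b)$ denotes the tip of
$A(b)$ on $I_k$, then
$\partial_kf(b)=\Lambda_{A(b)}(x_k(b))-\Lambda_k$. Let $b\ne c$.

If $A(b)\not\subset A$, take the least $t>1$ with $A(b)\subset tA$. For
some $k$ we have $x_k(b)=tx_k$. Then $b_k>c_k$, and $\partial_kf(b)\ge0$ by
Corollary~\ref{touch}.

If $A(b)\subset A$, take the least $t>1$ with $A\subset tA(b)$. For some
$k$ we have $x_k=tx_k(b)$. Then $b_k<c_k$, and $\partial_kf(b)\le0$ by the
same corollary with the two stars interchanged.

Lemma~\ref{box} with $Z=\{c\}$ gives $f(l)\ge f(c)=0$. Together, (a) and
(b) prove \eqref{sup1} for $E$.

(c) To prove \eqref{sup2} for $E$, let
$$
f(b)=D_A(E(b))-\eta\sum\Lambda_k\,\ell\big((E(b)\cap I_k)\setminus t_0A\big),
\qquad Z=\{b\in Q:E(b)\subset t_0A\}.
$$
We have $0\in Z$, and $f\ge0$ on $Z$ by \eqref{sup1}. For $b\notin Z$, the
least $t$ with $E(b)\subset tA$ exceeds $t_0$, and some $tx_k$ is a tip of
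$E(b)$. As $b_k$ decreases, $f$ has derivative
$(1+\eta)\Lambda_k-\Lambda_{E(b)}(tx_k)$, which is nonpositive by
Corollary~\ref{touch}. So $f(l)\ge0$ by Lemma~\ref{box}.

(d) Let $E$ be any compact set. For small $\delta>0$, let $E_\delta$ be the
union over $k$ of the closed $\delta$-neighborhoods of $E\cap I_k$ in
$I_k$. Parts (a)--(c) apply to $E_\delta$, whose sections on the $I_k$
contain those of $E$. As $\delta\downarrow0$, we have
$L(E_\delta)\to L(E\cap\bigcup I_k)\le L(E)$. Both inequalities follow.
\end{proof}

\section{Radial averaging in the hyperbolic metric}

We are ready to prove the main theorem.

\begin{theorem}\label{main}
Let $K$ be the hyperbolic radial average of compact sets
$E_1,\dots,E_m\subset\D$ with weights $\alpha_j>0$, $\sum\alpha_j=1$. Then
$$
L(K)\le\sum_{j=1}^m\alpha_jL(E_j),
$$
and in particular $\capa(K)\le\max_j\capa(E_j)$.

If $K$ is not contained in a diameter, equality holds in the first
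inequality if and only if every $E_j$ is the union of $K$ and a polar set.
If $K$ is contained in a diameter $\Delta$, it holds if and only if every
$E_j$ coincides, up to a polar set, with a segment of $\Delta$, possibly
degenerate.
\end{theorem}

\begin{proof}
(a) Suppose that $K\subset\Delta$. By \cite[Lemma 3.4]{BSV}, a compact set
$F\subset\Delta$ satisfies $L(F)\ge\ell(F)$, with equality exactly when $F$
is a segment up to a polar set. Hence
$$
L(K)=\sum\alpha_j\ell(E_j\cap\Delta)\le\sum\alpha_jL(E_j\cap\Delta)
\le\sum\alpha_jL(E_j).
$$
The equality statement follows from that lemma and
Proposition~\ref{polar}.

(b) From now on $K$ is not contained in a diameter. Choose stars
$A_0\subset A_1\subset\cdots$, each a finite union of entire sections
$K\cap I(\theta)$, such that $A_0$ does not lie on a diameter and
$\bigcup A_i$ is dense in $K$. The $A_i$ are continua converging to $K$ in
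the Hausdorff metric. By Beurling's projection theorem,
$u_{A_i}\ge1-\varepsilon_i$ on $K$ with $\varepsilon_i\to0$. Thus
$\capa(A_i)\le\capa(K)\le(1-\varepsilon_i)^{-2}\capa(A_i)$, and
$L(A_i)\to L(K)$.

Let $\theta_k$, $I_k$, $c_k$, $\Lambda_k$ be the data of $A_i$ in
Theorem~\ref{support}; they depend on $i$. Since
$c_k=\sum_j\alpha_jR_{E_j}(\theta_k)$, we have
\begin{equation}\label{avg}
\sum_j\alpha_jL(E_j)-L(A_i)=\sum_j\alpha_jD_{A_i}(E_j)\ge0 .
\end{equation}
Letting $i\to\infty$ proves the inequality.

(c) The stated condition is clearly sufficient for equality. Conversely,
suppose that equality holds. Then $D_{A_i}(E_j)\to0$ for each $j$, by
\eqref{avg}. Applying \eqref{sup1} to the disk about $0$ of hyperbolic
radius $1+\max R_K$, we see that $\sum_k\Lambda_k\le C$ with $C$
independent of $i$. Fix $\sigma<1$ with all $E_j\subset\D_\sigma$, and put
$$
e_{jk}=\ell\big((E_j\setminus K)\cap I_k\big),\qquad
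d_{jk}=\ell\big((K\setminus E_j)\cap I_k\big).
$$
The part of $t_0A_i\setminus A_i$ in $I_k\cap\D_\sigma$ has length at most
$2(t_0-1)/(1-\sigma^2)$. As $\eta$ in \eqref{sup2} does not depend on $i$,
$$
\limsup_{i\to\infty}\sum_k\Lambda_ke_{jk}\le\frac{2C(t_0-1)}{1-\sigma^2}
\qquad\text{for every }t_0>1 .
$$
So $\sum_k\Lambda_ke_{jk}\to0$ for each $j$. By the definition of $K$,
$\sum_j\alpha_jd_{jk}=\sum_j\alpha_je_{jk}$. Hence also
$\sum_k\Lambda_kd_{jk}\to0$ for each $j$.

Now apply \eqref{sup1} to $F=K\cap E_1\cap\dots\cap E_m$:
$$
L(F)\ge L(A_i)-\sum_{j,k}\Lambda_kd_{jk}\longrightarrow L(K).
$$
Thus $L(E_j)\ge L(F)\ge L(K)$ for every $j$. The $L(E_j)$ have average
$L(K)$, so all these numbers are equal. By Proposition~\ref{polar},
$E_j\setminus K$ is polar. Polar sets have zero length, so $R_{E_j}\le R_K$
everywhere, and averaging forces $R_{E_j}=R_K$. Each nondegenerate section
of $K$ therefore meets the closed set $E_j$ in a subset of full length,
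and so lies in $E_j$. Hence $K\subset E_j$.
\end{proof}

\begin{rem}
The theorem is best possible in two respects. First, suppose that
\eqref{BM} holds with $\Phi(L)$ in place of $L$, where $\Phi$ is
increasing. Testing on segments $[0,r]$ shows that $\Phi$ is convex, so the
new inequality follows from \eqref{BM}. Second, the arithmetic mean cannot
be replaced by a symmetric mean $\mathfrak m$ with
$\mathfrak m(a,b)>(a+b)/2$ for some $a,b$. Indeed, let $E$ be a segment
through $0$ with arms of lengths $a$ and $b$. The $\mathfrak m$-average of
$E$ and $-E$ would be a segment longer than $E$.
\end{rem}

The first consequence is the case $m=1$ for sets on finitely many radii.

\begin{corollary}
Let $E$ be a compact set on any finite number of radii, and let $E^*$ be
obtained by replacing each section by a segment of equal hyperbolic length
issuing from $0$. Then $\capa(E)\ge\capa(E^*)$. Equality holds if and only
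if, up to a polar set, $E$ is $E^*$ or a segment of a diameter.
\end{corollary}

The next one solves Problem~\ref{prob}.

\begin{corollary}\label{regular}
Let $E\subset\D$ be compact, let $n\ge3$, and suppose that
$\sum_{k=1}^nR_E(2\pi k/n)=n\tau>0$. Then
$$
\capa(E)\ge4n\,\frac{\mathcal K(\kappa)}{\mathcal K'(\kappa)},\qquad
\kappa=\tanh^n(\tau/2).
$$
Equality holds if and only if $E$ is the union of the regular star
$S=\{z:z^n\in[0,\kappa]\}$ and a polar set.
\end{corollary}

\begin{proof}
Let $E'$ be the part of $E$ on the $n$ radii. The average of the sets
$e^{2\pi ij/n}E'$, $j=1,\dots,n$, with equal weights is $S$. Therefore
$\capa(E)\ge\capa(E')\ge\capa(S)=n\capa([0,\kappa])$. If equality holds,
then $S\subset E'$ by Theorem~\ref{main}, and $E\setminus S$ is polar by
Proposition~\ref{polar}. The converse is clear.
\end{proof}

Finally, we pass to the Euclidean limit.

\begin{corollary}\label{euclid}
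Let $E_1,\dots,E_m\subset\mathbb C$ be compact, and let $r_j(\theta)$ be
the Euclidean length of the part of $E_j$ on the ray $\arg z=\theta$. Then
the radial sum $H=\{re^{i\theta}:0\le r\le\sum r_j(\theta)\}$ satisfies
$$
\lcap(H)\le\sum_{j=1}^m\lcap(E_j).
$$
In particular, the total length of a compact set $E$ on $n$ evenly spaced
rays from a point is at most $n\,4^{1/n}\lcap(E)$, and regular stars attain
this bound.
\end{corollary}

\begin{proof}
On bounded sets,
$g(\varepsilon z,\varepsilon w)=-\log(\varepsilon|z-w|)+O(\varepsilon^2)$.
Since $2\pi/\capa$ is the minimal Green energy of a probability measure,
every nonpolar compact set $F$ satisfies
\begin{equation}\label{small}
2\pi/\capa(\varepsilon F)=-\log(\varepsilon\lcap(F))+O(\varepsilon^2).
\end{equation}
Take $c_j>\lcap(E_j)$ and put $c=\sum c_j$. For small $\varepsilon$, the
sets $(\varepsilon/c_j)E_j$ have capacity at most
$\capa(\cD_\varepsilon)$. By Theorem~\ref{main}, so does their average with
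weights $c_j/c$. The Euclidean radii of this average are at least
$\tanh(\varepsilon\sum r_j/c)$, so it contains
$(1-O(\varepsilon^2))(\varepsilon/c)H$. Now \eqref{small} gives
$\lcap(H)\le c$, and the first assertion follows. For the second, add the
$n$ rotations of $E$ and recall that the regular star with spikes of length
$r$ has logarithmic capacity $4^{-1/n}r$.
\end{proof}

For starlike sets, Szeg\H o's method \cite{Sz} bounds the geometric mean of
these $n$ lengths by $4^{1/n}\lcap(E)$. Corollary~\ref{euclid} gives the
same bound for the arithmetic mean.

\section{The averaging problem in higher dimensions}

The equivalent length and the radial average make sense for the conformal
capacity in the unit ball of $\mathbb R^d$, $d\ge3$. Our proof does not
extend to that setting, since Lemmas \ref{incl} and \ref{dil} both depend
on the slit map. What is missing is a spatial version of
Corollary~\ref{touch}.

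\begin{problem}
Does \eqref{BM} hold for the conformal capacity in dimensions $d\ge3$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AD} E.~G. Akhmedzyanova and V.~N. Dubinin, \emph{Radial
transformations of sets, and inequalities for the transfinite diameter},
Russian Math. (Iz. VUZ) \textbf{43} (1999), no.~4, 1--6.

\bibitem{Ak} M. Akman, \emph{Brunn--Minkowski inequality for $p$-capacity
of compact sets}, arXiv:2610.28421.

\bibitem{Ba} A. Baernstein II, \emph{Integral means, univalent functions
and circular symmetrization}, Acta Math. \textbf{133} (1974), 139--169.

\bibitem{BaM} C. Bandle and M. Marcus, \emph{Radial averaging
transformations with various metrics}, Pacific J. Math. \textbf{46} (1973),
no.~2.

\bibitem{BSV} D. Betsakos, A. Solynin and M. Vuorinen, \emph{Conformal
capacity of hedgehogs}, arXiv:2205.08107.

\bibitem{DP} V.~N. Dubinin and E.~G. Prilepkina, \emph{Distortion theorems
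for functions meromorphic and univalent in an annulus} (Russian), Sibirsk.
Mat. Zh. \textbf{51} (2010), no.~2.

\bibitem{Kl} M. Klein, \emph{Estimates for the transfinite diameter with
applications to conformal mapping}, Pacific J. Math. \textbf{22} (1967),
no.~2.

\bibitem{M1} M. Marcus, \emph{Transformations of domains in the plane and
applications in the theory of functions}, Pacific J. Math. \textbf{14}
(1964), 613--626.

\bibitem{M2} M. Marcus, \emph{Radial averaging of domains, estimates for
Dirichlet integrals and applications}, J. Analyse Math. \textbf{27} (1974),
47--78.

\bibitem{PV} Ch. Pommerenke and A. Vasil'ev, \emph{Angular derivatives of
bounded univalent functions and extremal partitions of the unit disk},
Pacific J. Math. \textbf{206} (2002), no.~2.

\bibitem{Sz} G. Szeg\H o, \emph{On a certain kind of symmetrization and its
applications}, Ann. Mat. Pura Appl. (4) \textbf{40} (1955), 113--119.

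\end{thebibliography}

\end{document}
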